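\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf\Large The Ramsey numbers of wheels versus cliques:\\ a polynomial threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph $H$ on $m+1$ vertices is $p$-good if its Ramsey number against the clique $K_p$ equals $(p-1)m+1$. Burr and Erd\H{o}s asked whether all large wheels $W_m$ are $p$-good. Nikiforov and Rousseau proved that they are, with a tower-type bound on $m$. We show that the threshold is polynomial in $p$: the wheel $W_m$ is $p$-good for $m\geq Cp^3$, and is not $p$-good for $m\leq cp^2/\log^2p$. We also treat the graphs $K_1\vee F$, where $F$ is any graph of order $m$ and bounded degree. Let $b$ be the least number such that deleting at most $b$ vertices breaks $F$ into components of order at most $b$. Then $K_1\vee F$ is $p$-good when $p$ is at most a fixed power of $m/b$, and this is best possible apart from the exponent.
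\end{abstract}

\section{Introduction}

All graphs are finite and simple, and undefined notation follows \cite{BM}. For a graph $G$ we write $\nu(G)$, $\Delta(G)$ and $\alpha(G)$ for its order, maximum degree and independence number. The join of $G_1$ and $G_2$ is $G_1\vee G_2$. The \emph{wheel} $W_m$ is $K_1\vee C_m$, and $C_m^k$ is the $k$th power of the cycle $C_m$. Logarithms are natural.

The \emph{Ramsey number} $R(G_1,G_2)$ is the smallest $n$ such that each $n$-vertex graph has a copy of $G_1$, or has a copy of $G_2$ in its complement. If $H$ is connected and has $m+1$ vertices, then $p-1$ disjoint copies of $K_m$ show that
$$R(H,K_p)\geq (p-1)m+1.$$
When equality holds, $H$ is called \emph{$p$-good}.

A wheel has a spanning star, so it is natural to ask when it is no harder to force than that star. Li and Ning, who completed the determination of the path--wheel Ramsey numbers, found that against paths this happens very early.

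\begin{theorem}[Li and Ning \cite{LN}]\label{t:LN}
If $n\geq2$ and $m\geq 2n+1$, then $R(W_m,P_n)=R(K_{1,m},P_n)$.
\end{theorem}

Against cliques, the value for the star is a special case of a classical result.

\begin{theorem}[Chv\'atal \cite{Ch}]
Every tree is $p$-good for every $p\geq2$.
\end{theorem}

So for cliques the question is when $W_m$ is $p$-good. In 1983, Burr and Erd\H{o}s \cite{BE} showed that $W_m$ is $3$-good for $m\geq5$. They asked whether, for each $p$, the graphs $W_m$ and $K_1\vee C_m^k$ are $p$-good for all large $m$. The answer came in 2009, as part of a general theorem on degenerate graphs with small separators.

\begin{theorem}[Nikiforov and Rousseau \cite{NR}]\label{t:NR}
For fixed $p\geq3$ and $k,l\geq1$, the graph $K_l\vee C_m^k$ is $p$-good for all sufficiently large $m$.
\end{theorem}

The proof uses the regularity lemma and needs $m$ to be of tower type in $p$. Much better bounds are known for some simpler graphs. The cycle $C_m$ is $p$-good for $m\geq p^2-2$ by Bondy and Erd\H{o}s \cite{BoE}, and for $m\geq C\log p/\log\log p$ by Keevash, Long and Skokan \cite{KLS}. Chung and Lin \cite{CL} and Zhang and Chen \cite{ZC} gave quadratic bounds for the fans $K_1\vee nK_2$, and related bounds for $K_1\vee nH$. Fox, He and Wigderson \cite{FHW} gave a doubly exponential bound for books, and asked how far regularity can be removed from \cite{NR}. For wheels we know of no published improvement on the tower-type bound.

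In this paper we prove that the threshold for wheels is polynomial.

\begin{theorem}\label{t:wheel}
Let $p\geq2$.
\begin{itemize}
\item[(1)] If $m\geq10^{26}p^3$, then $R(W_m,K_p)=(p-1)m+1$.
\item[(2)] If $3\leq m\leq cp^2/\log^2p$, then $R(W_m,K_p)>(p-1)m+1$. Here $c>0$ is an absolute constant.
\end{itemize}
\end{theorem}

We have not tried to optimize the constant. We do not determine the exponent, which lies between $2$ and $3$; Section 4 describes an obstacle to lowering the exponent $3$.

Our second result allows the rim to be any graph of bounded degree. Let $\sep(F)$ be the least positive integer $b$ such that deleting some set of at most $b$ vertices from $F$ leaves no component of order more than $b$.

\begin{theorem}\label{t:cone}
There is an absolute constant $C_0$, and for each $\Delta\geq1$ a constant $C=C(\Delta)$, such that the following hold for every $p\geq2$ and every graph $F$ on $m$ vertices.
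\begin{itemize}
\item[(1)] If $\Delta(F)\leq\Delta$ and $\sep(F)\leq m/p^{C}$, then $K_1\vee F$ is $p$-good.
\item[(2)] If $F$ has an edge and $\sep(F)\geq C_0m(\log p)/p$, then $K_1\vee F$ is not $p$-good.
\end{itemize}
\end{theorem}

Thus, for rims of bounded degree, the single ratio $m/\sep(F)$ determines the range of $p$-goodness up to a power. In particular, $K_1\vee C_m^k$ and connected planar graphs of bounded degree are $p$-good once their order is polynomial in $p$. In contrast, for $l\geq2$ the threshold in Theorem \ref{t:NR} is superpolynomial. These facts, and an approximate form of Theorem \ref{t:LN} with an arbitrary graph in place of the path, are given in Section 4.

\section{Preliminaries}

We first state the four known results that we need. Then we introduce a degree condition and prove four lemmas.

\begin{theorem}[Keevash and Sudakov \cite{KS}]\label{t:KS}
A graph $G$ with connectivity at least $600\alpha(G)$ has a cycle of each length from $3$ to $\nu(G)$.
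\end{theorem}

\begin{theorem}[Fajtlowicz \cite{Fa}]\label{t:Fa}
If $G$ contains no $K_q$, then $\alpha(G)\geq2\nu(G)/(\Delta(G)+q)$.
\end{theorem}

\begin{theorem}[Haxell \cite{Ha}]\label{t:Ha}
If $V(G)$ is partitioned into nonempty sets, each of size at least $2\Delta(G)$, then some independent set of $G$ meets all of them.
\end{theorem}

\begin{theorem}[Kim \cite{Kim}]\label{t:Kim}
There is $c_0>0$ such that for each $p\geq2$ some triangle-free graph $\Gamma$ has $\alpha(\Gamma)<p$ and $\nu(\Gamma)\geq c_0p^2/\log p$.
\end{theorem}

Let $m$ and $\eps>0$ be given. A vertex $u$ of $G$ is \emph{heavy} if $d(u)>(1+\eps)m$, and \emph{light} otherwise. We call $G$ \emph{$(m,\eps)$-tame} if a set $N^*(u)\subseteq N(u)$ can be chosen for each heavy vertex $u$ so that
\begin{itemize}
\item[(T1)] $|N(u)\setminus N^*(u)|\leq\eps m$ for each heavy $u$; and
\item[(T2)] for each vertex $v$, the sum of $d(u)$ over the heavy $u$ with $v\in N^*(u)$ is at most $\eps m^2$.
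\end{itemize}
For a light vertex $u$ we put $N^*(u)=N(u)$.

Both upper bounds are proved in two steps. Lemmas \ref{l:wheel} and \ref{l:safe} serve to show that a counterexample is tame. Lemma \ref{l:main} shows that no tame graph is a counterexample.

\begin{lemma}\label{l:low}
Let $\alpha(G)<p$, let $X\subseteq V(G)$, and let $k$ be a positive integer. Then at most $kp$ vertices of $X$ have fewer than $k$ neighbors in $X$.
\end{lemma}

\begin{proof}
These vertices induce a graph of maximum degree less than $k$, which is $k$-colorable.
\end{proof}

\begin{lemma}\label{l:wheel}
Let $p\geq2$, $0<\eps\leq1$ and $m\geq2400p^3/\eps^2$. If $G$ contains no $W_m$, $\alpha(G)<p$ and $\nu(G)\leq pm$, then $G$ is $(m,\eps)$-tame.
\end{lemma}

\begin{proof}
Put $k=600p$. Let $u$ be heavy and let $H=G[N(u)]$. Since $H$ contains no $C_m$, Theorem \ref{t:KS} shows that every $k$-connected induced subgraph of $H$ has fewer than $m$ vertices.

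Start with $S=\emptyset$. As long as some component of $H-S$ has more than $k$ vertices and is not $k$-connected, add to $S$ a vertex cut of that component of size less than $k$. Each step increases the number of components, and this number is always less than $p$. Hence in the end $|S|<kp$, and the components of order at most $k$ contain fewer than $kp$ vertices in total.

Let $H'$ be any other component of $H-S$; it is $k$-connected. Let $B$ be a maximal set with $V(H')\subseteq B\subseteq N(u)$ that induces a $k$-connected graph. Then $|B|<m$, and by maximality each vertex of $N(u)\setminus B$ has fewer than $k$ neighbors in $B$. Every edge from $V(H')$ to $N(u)\setminus B$ ends in $S$, so there are fewer than $k^2p$ such edges. Therefore all but at most $kp$ vertices of $H'$ have fewer than $k$ neighbors in $N(u)\setminus B$. Let $N^*(u)$ consist of the vertices with this last property, taken over all $H'$. Then
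$$|N(u)\setminus N^*(u)|\leq 2kp+kp^2\leq1200p^3\leq\eps m,$$
which is (T1).

Now fix a vertex $v$. Call a pair $(u,w)$ \emph{thin} if $u\in N(v)\cap N(w)$ and $|N(u)\cap N(v)\cap N(w)|<2k$. By Lemma \ref{l:low} with $X=N(v)\cap N(w)$, each $w$ is the second entry of at most $2kp$ thin pairs. So there are at most $2kp\cdot pm=1200p^3m$ thin pairs.

Suppose that $u$ is heavy and $v\in N^*(u)$. Let $B$ be the set chosen above for the component containing $v$, and let $w\in N(u)\setminus B$. Then $w$ has fewer than $k$ neighbors in $B$, and $v$ has fewer than $k$ neighbors in $N(u)\setminus B$. Hence $(u,w)$ is thin. The number of such $w$ exceeds $d(u)-m\geq\eps d(u)/2$. Thus the sum in (T2) is at most $2400p^3m/\eps\leq\eps m^2$.
\end{proof}

The next lemma replaces Theorem \ref{t:KS} for general rims. Its proof is a variant of dependent random choice followed by greedy embedding; see \cite{FS} for this method.

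\begin{lemma}\label{l:safe}
For each $\Delta\geq1$ there is a constant $a\geq1$ with the following property. Let $p\geq2$, $0<\zeta,\eta\leq1$ and $\sigma=(\zeta\eta/p)^a$. Let $G$ be a graph on $n\geq1/\sigma$ vertices with $\alpha(G)<p$, and let $Z\subseteq V(G)$ with $|Z|\geq\zeta n$. Let $F$ be a graph with $\Delta(F)\leq\Delta$, whose vertex set is partitioned into $S_0$ and independent sets $S_1,\ldots,S_{\Delta+1}$, any of which may be empty. Let $x_1,x_2,\ldots$ list $V(F)$, running through $S_0,S_1,\ldots,S_{\Delta+1}$ in this order.

Then there are a vertex $u\in Z$ and a family of sequences of vertices of $N(u)$, called safe, such that the empty sequence is safe and the following hold whenever $j\leq\nu(F)$ and $(v_1,\ldots,v_{j-1})$ is safe.
\begin{itemize}
\item[(1)] If $x_j\in S_0$, then $(v_1,\ldots,v_j)$ is safe for all but at most $\eta n$ vertices $v_j\in N(u)$.
\item[(2)] If $x_j\notin S_0$, then there are at least $\sigma n$ vertices $v_j\in Z$ such that $(v_1,\ldots,v_j)$ is safe and $v_iv_j\in E(G)$ whenever $i<j$ and $x_ix_j\in E(F)$.
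\end{itemize}
\end{lemma}

\begin{proof}
Put $\Lambda=2p(\Delta+1)^2/\zeta$, $\eta_0=\eta$ and
$$\eta_i=\frac{1}{2\Lambda}\left(\frac{\eta_{i-1}}{2\Delta}\right)^{\Delta},\qquad 1\leq i\leq\Delta+1.$$
This sequence decreases. As $\zeta\eta/p\leq1/2$, we can choose $a$, depending only on $\Delta$, so that $\sigma\leq\eta_{\Delta+1}/2$.

For $0\leq r\leq\Delta$ and $\tau\in V(G)^r$, let $Z(\tau)$ be the set of vertices of $Z$ adjacent to all entries of $\tau$. For $1\leq i\leq\Delta+1$, say that $\tau$ is \emph{$i$-bad for $u$} if $u\in Z(\tau)$ and $u$ has fewer than $\eta_in$ neighbors in $Z(\tau)$. By Lemma \ref{l:low}, each $\tau$ is $i$-bad for at most $p\lceil\eta_in\rceil\leq2p\eta_in$ vertices. Let $\beta_{i,r}(u)$ be the proportion of $r$-tuples that are $i$-bad for $u$. The average of $\sum_{i,r}\beta_{i,r}(u)/\eta_i$ over $u\in Z$ is at most $\Lambda$. So we can fix $u\in Z$ with $\beta_{i,r}(u)\leq\Lambda\eta_i$ for all $i$ and $r$.

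Consider a sequence $(v_1,\ldots,v_j)$ and a vertex $x\in S_i$ with $i\geq1$. Form a tuple $\tau_x$ with one entry for each neighbor $x_l$ of $x$ that precedes $x$ in the list. The entry is $v_l$ if $l\leq j$, and otherwise it is an independent uniformly random vertex of $G$. Let $h_x$ be the number of entries of the first kind, and let $\Phi_x$ be the probability that $\tau_x$ is $i$-bad for $u$. We declare the sequence safe if its terms lie in $N(u)$ and
\begin{equation}\label{e:safe}
\Phi_x\leq\Lambda\eta_i\left(\frac{2\Delta}{\eta_{i-1}}\right)^{h_x}\qquad\mbox{for all } i\geq1 \mbox{ and } x\in S_i.
\end{equation}
The empty sequence is safe by the choice of $u$. The right side of (\ref{e:safe}) never exceeds $1/2$.

Let $(v_1,\ldots,v_{j-1})$ be safe, and let $x_j\in S_l$. Appending $v_j$ affects (\ref{e:safe}) only for later neighbors $x\notin S_0$ of $x_j$. Each of these lies in some $S_i$ with $i>l$. The average of the new $\Phi_x$ over $v_j\in V(G)$ is the old $\Phi_x$, and $h_x$ increases by one. By Markov's inequality, at most $\eta_{i-1}n/(2\Delta)\leq\eta_ln/(2\Delta)$ choices of $v_j$ violate (\ref{e:safe}) at $x$. Hence at most $\eta_ln/2$ vertices of $N(u)$ give an unsafe sequence. For $l=0$ this proves (1).

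If $l\geq1$, then $\tau_{x_j}$ has no random entry and $\Phi_{x_j}\leq1/2$, so $\tau_{x_j}$ is not $l$-bad for $u$. Its entries lie in $N(u)$, so $u\in Z(\tau_{x_j})$. Therefore $u$ has at least $\eta_ln$ neighbors in $Z(\tau_{x_j})$. At least $\eta_ln/2\geq\sigma n$ of them give a safe sequence, which proves (2).
\end{proof}

The last lemma gives the exact value, and its constants do not depend on $\alpha(G)$. The idea of treating large cliques by an independent transversal is familiar from work on Reed's conjecture; see for example \cite{King}.

\begin{lemma}\label{l:main}
Let $\Delta\geq1$, $\gamma=\min\{10^{-4},1/(10\Delta^2)\}$, $\eps=\gamma^2/2000$ and $m\geq1/\eps$. Let $F$ be a graph on $m$ vertices with $\Delta(F)\leq\Delta$. If $G$ is $(m,\eps)$-tame and contains no $K_1\vee F$, then $\alpha(G)\geq\nu(G)/m$.
\end{lemma}

\begin{proof}
Put $q=\lceil(1-\gamma)m\rceil\leq(1-\gamma+\eps)m$. Let $Q_1,\ldots,Q_t$ be a maximal family of disjoint cliques, each consisting of $q$ light vertices (possibly $t=0$). Let $Q$ be their union and $X=V(G)\setminus Q$. Since $(1+\eps)m-(q-1)\leq2\gamma m$,
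\begin{equation}\label{e:out}
\mbox{each vertex of } Q_i \mbox{ has at most } 2\gamma m \mbox{ neighbors outside } Q_i.
\end{equation}
For $u\in X$ let $d_Q(u)=|N(u)\cap Q|$ and $\phi_i(u)=|N(u)\cap Q_i|/q$. Let $A_i=\{u\in X:\phi_i(u)\geq1/2\}$.

\begin{claim}\label{c:full}
$\sum_{u\in A_i}\phi_i(u)\leq m-q$ for each $i$.
\end{claim}

\begin{proof}
The sum is the average number of neighbors in $A_i$ of a vertex of $Q_i$. If the claim fails, some $v\in Q_i$ has $r=m-q+1$ neighbors in $A_i$. We have $r\leq2\gamma m\leq m/(5\Delta^2)$. So we can greedily choose $r$ vertices of $F$ with pairwise distances at least $3$, and we map them to these $r$ neighbors of $v$. Their neighborhoods in $F$ are disjoint and contain at most $\Delta r\leq q/2-1$ vertices in all. Each vertex of $A_i$ has at least $q/2-1$ neighbors in $Q_i\setminus\{v\}$, so these neighborhoods can be embedded greedily in $Q_i\setminus\{v\}$. As $q-1=m-r$, the remaining vertices of $F$ can be mapped to the remaining vertices of this clique. With $v$ we obtain a $K_1\vee F$, a contradiction.
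\end{proof}

We now define weighted independent sets, called \emph{units}. Each has a \emph{root} $u\in X$.
\begin{itemize}
\item If $u$ lies in no $A_i$, then $\{u\}$ is a unit of weight $1$.
\item If $u$ lies in exactly one $A_i$, then $\{u,y\}$ is a unit of weight $1/q$ for each $y\in Q_i\setminus N(u)$.
\end{itemize}
We write $w$ for the weight, $M$ for the total weight of all units, and $\ell(v)$ for the total weight of the units containing a vertex $v$. Thus $M=\sum_{u\in X}\ell(u)$.

Every $u\in X$ satisfies $\ell(u)+\sum_{i:u\in A_i}\phi_i(u)\geq1$. By Claim \ref{c:full},
\begin{equation}\label{e:count}
\nu(G)=tq+|X|\leq tm+M.
\end{equation}
Claim \ref{c:full} also gives $|A_i|\leq2\gamma m\leq q$ and $\sum_{u\in A_i}(1-\phi_i(u))\leq\gamma m$. Hence
\begin{equation}\label{e:load}
\ell(v)\leq1 \mbox{ for all } v\in V(G), \mbox{ and the units meeting } Q_i \mbox{ have total weight at most } \gamma m.
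\end{equation}

Two distinct units \emph{conflict} if an edge of $G$ joins them or they meet the same $Q_i$. In particular, intersecting units conflict. Let $J$ be a conflict-free set of units. Say that $Q_i$ is \emph{blocked} if it meets no unit of $J$ and more than $0.9q$ of its vertices have a neighbor in a unit of $J$. Let $b(J)$ be the number of blocked cliques.

\begin{claim}\label{c:trans}
$\alpha(G)\geq t+|J|-b(J)$.
\end{claim}

\begin{proof}
Suppose that $t'$ units of $J$ have two vertices. The union $I$ of the units of $J$ is an independent set of size $|J|+t'$, and it meets exactly $t'$ of the cliques. Each of the $t-t'-b(J)$ other unblocked cliques has at least $0.1q\geq4\gamma m$ vertices with no neighbor in $I$. Consider the graph formed by these vertices and the edges between different cliques. By (\ref{e:out}) and Theorem \ref{t:Ha}, we can extend $I$ by one vertex from each of these cliques.
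\end{proof}

By (\ref{e:count}) and Claim \ref{c:trans}, it suffices to find a conflict-free $J$ with
\begin{equation}\label{e:goal}
|J|-b(J)\geq M/m.
\end{equation}
If $M=0$ we take $J=\emptyset$, so assume that $M>0$. For a unit $x$ with root $u$, put $\theta(x)=1$ if $u$ is heavy and $\theta(x)=\min\{1,d_Q(u)/m\}$ if $u$ is light. Note that
\begin{equation}\label{e:third}
\theta(x)\geq1/3 \mbox{ unless } x \mbox{ consists of a single light vertex.}
\end{equation}
Let $\Theta=\sum_xw(x)\theta(x)$.

\begin{case}
$\Theta<20\eps M$.
\end{case}

The units with $\theta(x)\geq\gamma/10$ have total weight at most $200\eps M/\gamma=\gamma M/10$. By (\ref{e:third}), the other units form a set of at least $(1-\gamma/10)M$ light vertices of $X$, each with fewer than $\gamma m/10$ neighbors in $Q$. This set contains no $K_q$, by the maximality of $Q_1,\ldots,Q_t$. By Theorem \ref{t:Fa} it has an independent subset $J$ with
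$$|J|\geq\frac{2(1-\gamma/10)M}{(1+\eps)m+q}\geq\frac{1-0.1\gamma}{1-0.4\gamma}\cdot\frac Mm.$$
Counting the edges from $J$ to $Q$ gives $b(J)\leq|J|\gamma m/(9q)\leq0.2\gamma|J|$. Since $(1-0.1\gamma)(1-0.2\gamma)\geq1-0.4\gamma$, we obtain (\ref{e:goal}).

\begin{case}
$\Theta\geq20\eps M$.
\end{case}

For a unit $x$, let $U(x)$ consist of $x$ and the units in conflict with $x$. Put $D(x)=\max\{m/2,w(U(x))\}$.

We choose $J$ by a weighted form of the random selection behind the Caro--Wei bound (see \cite{AS}). Give each unit $x$ an exponential clock of rate $w(x)$ and an auxiliary clock of rate $D(x)-w(U(x))$, all independent; a clock of rate zero never rings. The unit $x$ \emph{watches} the clocks of the units in $U(x)$ and its own auxiliary clock. Put $x$ in $J$ if its clock rings first among those that it watches. Almost surely $J$ is conflict-free. For distinct units $x$ and $x'$,
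\begin{equation}\label{e:prob}
\Pr(x\in J)=\frac{w(x)}{D(x)}\leq\frac{2w(x)}m,\qquad
\Pr(x,x'\in J)\leq\frac{2w(x)w(x')}{D(x)D(x')}\leq\frac{8w(x)w(x')}{m^2}.
\end{equation}
For the second bound we may assume that $x$ and $x'$ do not conflict. If both are in $J$ and $x$ rings before $x'$, then $x$ rings first among all clocks watched by $x$ or $x'$. This has probability at most $w(x)/D(x)$. Given this event, $x'\in J$ with probability $w(x')/D(x')$, because the clocks are memoryless. The other order is symmetric.

\begin{claim}\label{c:size}
$\E|J|\geq(M-3\eps M+\Theta/4)/m$.
\end{claim}

\begin{proof}
Let $x$ have root $u$. Let $U_1(x)$ be the set of units whose root is $u$ or a neighbor of $u$, and let $U_2(x)=U(x)\setminus U_1(x)$. If $u$ is light, then $w(U_1(x))\leq1+(1+\eps)m-d_Q(u)$, and we put $e(x)=0$. If $u$ is heavy, then (T1) gives $w(U_1(x))\leq1+\eps m+e(x)$, where $e(x)=\sum_{v\in N^*(u)\cap X}\ell(v)$. In both cases
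$$D(x)\leq\left(1+2\eps-\frac{\theta(x)}2\right)m+e(x)+w(U_2(x)).$$
By (T2), each vertex lies in $N^*(u)$ for at most $\eps m$ heavy vertices $u$. With (\ref{e:load}) this yields $\sum_xw(x)e(x)\leq\eps mM$.

Suppose that $x'\in U_2(x)$. Then one of $x,x'$ contains a vertex $y$ of some $Q_i$, and the other meets $Q_i$ or contains a neighbor of $y$ outside $Q_i$. When the first is fixed, the choices for the second have total weight at most $3\gamma m$, by (\ref{e:out}) and (\ref{e:load}). By (\ref{e:third}), the two-vertex units have total weight at most $3\Theta$. So $\sum_xw(x)w(U_2(x))\leq18\gamma m\Theta$, and altogether
$$\sum_xw(x)D(x)\leq m\left((1+3\eps)M-\Theta/4\right).$$
By the Cauchy--Schwarz inequality and the inequality $1/z\geq2-z$ for $z>0$,
$$\E|J|=\sum_x\frac{w(x)}{D(x)}\geq\frac{M^2}{\sum_xw(x)D(x)}\geq\frac Mm\left(1-3\eps+\frac{\Theta}{4M}\right).\qedhere$$
\end{proof}

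\begin{claim}\label{c:block}
$\E\,b(J)\leq420\gamma\Theta/m$.
\end{claim}

\begin{proof}
Let $x$ have root $u$. If $x$ meets $Q_i$, put $f_i(x)=g_i(x)=0$. Otherwise put $f_i(x)=|N^*(u)\cap Q_i|/q$, and let $g_i(x)$ be the proportion of vertices of $Q_i$ that have a neighbor in $x$ but are not in $N^*(u)$. If $Q_i$ is blocked, then
$$\sum_{x\in J}g_i(x)>0.1\qquad\mbox{or}\qquad\sum_{x\in J}f_i(x)>0.8.$$

By (T1) and (\ref{e:out}), $\sum_ig_i(x)\leq(\eps+2\gamma)m/q\leq3\gamma$. This sum is zero when $x$ is a single light vertex, so by (\ref{e:third}) it is always at most $9\gamma\theta(x)$. By (\ref{e:prob}) and Markov's inequality, the expected number of $i$ satisfying the first alternative is at most $180\gamma\Theta/m$.

If $x$ does not meet $Q_i$, then $u\notin A_i$. Hence $f_i(x)<1/2$ for all $x$ and $i$. Under the second alternative, the sum of $f_i(x)f_i(x')$ over ordered pairs of distinct units of $J$ is therefore at least $0.8\cdot0.3>1/5$. By (\ref{e:prob}), the expected number of such $i$ is at most
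\begin{equation}\label{e:square}
\frac{40}{m^2}\sum_i\Big(\sum_xw(x)f_i(x)\Big)^2.
\end{equation}
Put $\rho(x)=1$ if $u$ is light and $\rho(x)=d(u)/m$ if $u$ is heavy. Apply (\ref{e:out}) to the light neighbors of a vertex of $Q_i$ and (T2) to the heavy ones, and average over $Q_i$. As $\ell\leq1$, we get
$$\sum_xw(x)\rho(x)f_i(x)\leq2\gamma m+\eps m\leq3\gamma m.$$
Also $\sum_if_i(x)/\rho(x)\leq d_Q(u)/(q\rho(x))\leq2\theta(x)$. By the Cauchy--Schwarz inequality, (\ref{e:square}) is at most
$$\frac{40}{m^2}\cdot3\gamma m\sum_i\sum_x\frac{w(x)f_i(x)}{\rho(x)}\leq\frac{240\gamma\Theta}{m}.$$
Adding the two estimates proves the claim.
\end{proof}

Since $1/4-420\gamma\geq1/5$ and $\Theta\geq20\eps M$, Claims \ref{c:size} and \ref{c:block} give $\E(|J|-b(J))\geq M/m$. So some conflict-free $J$ satisfies (\ref{e:goal}), and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{t:wheel} and \ref{t:cone}}

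We begin with the constructions. For a graph $\Gamma$, let $\Gamma[b]$ be obtained by replacing each vertex by a $K_b$ and each edge by a complete bipartite graph. Then $\alpha(\Gamma[b])=\alpha(\Gamma)$.

\medskip\noindent\textbf{Proof of Theorem \ref{t:cone}(2).}
Take $\Gamma$ from Theorem \ref{t:Kim}. Let $C_0=2/c_0$ and $b=\max\{1,\sep(F)-1\}\geq\sep(F)/2$. Then
$$\nu(\Gamma[b])\geq\frac{C_0m\log p}{2p}\cdot\frac{c_0p^2}{\log p}=pm\geq(p-1)m+1.$$
Let $v$ be a vertex of $\Gamma[b]$. Since $\Gamma$ is triangle-free, deleting the $b-1$ other vertices of the clique of $v$ from $N(v)$ leaves disjoint copies of $K_b$ with no edges between them. So every graph $F'$ contained in $N(v)$ has $\sep(F')\leq b$, and has no edge if $b=1$. In either case $F$ is not such a graph. Hence $\Gamma[b]$ contains no $K_1\vee F$, and $R(K_1\vee F,K_p)>(p-1)m+1$.\hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{t:wheel}(2).}
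Let $b=\sep(C_m)$. Deleting at most $b$ vertices from a cycle leaves at most $b$ components, so $m\leq b+b^2\leq2b^2$. If $m\leq p^2/(2C_0^2\log^2p)$, then $b\geq\sqrt{m/2}\geq C_0m(\log p)/p$, and Theorem \ref{t:cone}(2) applies.\hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{t:wheel}(1).}
Suppose that $G$ has $(p-1)m+1$ vertices, contains no $W_m$, and has $\alpha(G)<p$. For $\Delta=2$, the constant in Lemma \ref{l:main} is $\eps=5\cdot10^{-12}$, and $2400/\eps^2<10^{26}$. By Lemma \ref{l:wheel}, $G$ is $(m,\eps)$-tame. By Lemma \ref{l:main}, $\alpha(G)\geq\nu(G)/m>p-1$, a contradiction.\hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{t:cone}(1).}
Take $a$ from Lemma \ref{l:safe} and $\eps$ from Lemma \ref{l:main}, and put
$$\zeta=\frac{\eps}{4p^2},\qquad\sigma_1=\left(\frac\zeta p\right)^a,\qquad\sigma_2=\left(\frac{\zeta\sigma_1}{2p}\right)^a.$$
Choose $C=C(\Delta)$ so that $p^{-C}\leq\min\{\zeta,\sigma_1/2,\sigma_2\}$ for all $p\geq2$. Since $1\leq\sep(F)\leq m/p^C$, we have $m\geq p^C$.

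Suppose that $G$ has $n=(p-1)m+1$ vertices, contains no $K_1\vee F$, and has $\alpha(G)<p$. Note that $m\leq n\leq pm$.

\begin{claim}\label{c:heavy}
$G$ has fewer than $\zeta n$ heavy vertices.
\end{claim}

\begin{proof}
Otherwise let $Z$ be a set of $\lceil\zeta n\rceil$ heavy vertices. Then $|Z|\leq2\zeta n\leq\eps m/2$. By the bound on $\sep(F)$, there is a set $S\subseteq V(F)$ with $|S|\leq\sigma_2n$ such that each component of $F-S$ has at most $\sigma_1n/2$ vertices.

Fix a proper $(\Delta+1)$-coloring of $F$. List the components of $F-S$ one after another, and then $S$. Within each component, and within $S$, list the vertices in order of color. Apply Lemma \ref{l:safe} to $F$ and $Z$, with $\eta=\sigma_1/2$, with $S_0=V(F)\setminus S$, and with $S_1,\ldots,S_{\Delta+1}$ the color classes of $S$. We obtain a heavy vertex $u$ and a family of sequences, which we call $F$-safe. We embed $F$ in $N(u)$ in the order of the list, keeping the sequence of images $F$-safe and placing $F-S$ outside $Z$.

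Let $F'$ be the next component of $F-S$, and let $Y$ be the set of unused vertices of $N(u)\setminus Z$. Then
$$|Y|\geq(1+\eps)m-\eps m/2-m\geq\zeta n.$$
Apply Lemma \ref{l:safe} again, now to $F'$ and $Y$, with $\eta=1$ and $S_0=\emptyset$. Call the resulting sequences $F'$-safe. For each vertex of $F'$ in turn, part (2) of the lemma offers at least $\sigma_1n$ vertices of $Y$. Each is adjacent to the images of its earlier neighbors and keeps the sequence of images of $F'$ an $F'$-safe sequence. By part (1) for $F$, at most $\sigma_1n/2$ of them destroy $F$-safety. Fewer than $\sigma_1n/2$ of them have been used for $F'$. So a choice remains, and all of $F-S$ can be embedded.

For each vertex of $S$ in turn, part (2) for $F$ offers at least $\sigma_2n$ vertices of $Z\cap N(u)$ that preserve $F$-safety and are adjacent to the images of all earlier neighbors. Fewer than $|S|\leq\sigma_2n$ vertices of $Z$ have been used, so again a choice remains. Thus $G[N(u)]$ contains $F$, a contradiction.
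\end{proof}

By Claim \ref{c:heavy}, the degrees of all heavy vertices sum to at most $\zeta n^2\leq\eps m^2$. So $G$ is $(m,\eps)$-tame, with $N^*(u)=N(u)$ for every $u$. As $m\geq1/\zeta\geq1/\eps$, Lemma \ref{l:main} gives $\alpha(G)\geq n/m>p-1$. This contradiction finishes the proof.\hfill$\Box$

\section{Remarks}

Theorem \ref{t:cone} applies to many of the graphs considered in \cite{BE,NR}. We record two examples.

\begin{corollary}\label{c:planar}
For each $k\geq1$ there is a constant $C$ such that, for all $p\geq2$, the following graphs are $p$-good whenever they have at least $p^C$ vertices:
\begin{itemize}
\item[(1)] the graphs $K_1\vee C_m^k$;
\item[(2)] connected planar graphs with at most one vertex of degree greater than $k$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\sep(C_m^k)=O(k\sqrt m)$. By Lipton and Tarjan \cite{LT}, a planar graph $F$ on $m$ vertices can be split into components of order at most $b$ by deleting $O(m/\sqrt b)$ vertices, so $\sep(F)=O(m^{2/3})$. Now apply Theorem \ref{t:cone}(1), noting that a connected spanning subgraph of a $p$-good graph is $p$-good.
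\end{proof}

One cannot allow two vertices of large degree, as the standard random construction for books shows. Let $p$ be large and $p\leq m\leq e^{\sqrt p/10}$. Take a random graph on $n=2pm$ vertices with edge probability $\pi=1/(4\sqrt p)$. The expected number of pairs with at least $m$ common neighbors is at most $n^2(e/8)^m=o(1)$. The expected number of independent $p$-sets is at most $n^pe^{-\pi p(p-1)/2}=o(1)$. Hence no graph on $m+2$ vertices that contains $K_{2,m}$ is $p$-good. The same graph shows that $K_l\vee C_m^k$ is not $p$-good in this range, for any fixed $l\geq2$. So the threshold in Theorem \ref{t:NR} is polynomial in $p$ if and only if $l=1$.

Next, the equality in Theorem \ref{t:LN} holds approximately against every graph.

\begin{corollary}
Let $H$ be any graph on $p\geq2$ vertices and let $m\geq10^{26}p^3$. Then
$$\left(1-200\sqrt{p^3/m}\right)R(W_m,H)\leq R(K_{1,m},H)\leq R(W_m,H).$$
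\end{corollary}

\begin{proof}
The second inequality holds because $K_{1,m}\subseteq W_m$. For the first, let $G$ be a graph on $n=R(W_m,H)-1$ vertices with no $W_m$ and with no $H$ in its complement. Then $\alpha(G)<p$, so $n\leq pm$ by Theorem \ref{t:wheel}. By Lemma \ref{l:wheel}, $G$ is $(m,\eps)$-tame for $\eps=\sqrt{2400p^3/m}$. Each heavy vertex $u$ has $d(u)|N^*(u)|>m^2$. Summing (T2) over all $v$ therefore shows that at most $\eps n$ vertices are heavy.

Keep each light vertex independently with probability $1-2\eps$. The number of kept neighbors of a light vertex has mean at most $(1-\eps)m$ and variance at most $4\eps m$. By Chebyshev's inequality, it reaches $m$ with probability at most $4/(\eps m)\leq\eps$. Delete the vertices for which it does. For some outcome, at least $(1-4\eps)n$ vertices remain, and they induce a graph with no $K_{1,m}$. Hence $R(K_{1,m},H)\geq(1-4\eps)n+1$, which gives the result.
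\end{proof}

Finally we return to the gap in Theorem \ref{t:wheel}. Let $\Gamma$ be a graph on $N$ vertices with no induced $K_4-e$, and with no clique or independent set of size $p$. Each neighborhood in $\Gamma$ is a disjoint union of cliques, so every cycle inside a neighborhood of $\Gamma[b]$ is shorter than $b^2p$. If $W_{b^2p}$ is $p$-good, it follows that $N<bp^2$. Thus any exponent below $3$ in Theorem \ref{t:wheel}(1) would show that graphs with no induced $K_4-e$ have a clique or independent set of size $\Omega(N^{1/3+\delta})$ for some $\delta>0$. We are not aware of any such bound. Conversely, examples with $N=p^{3-o(1)}$ would show that the exponent $3$ is best possible.

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and J.H. Spencer, The Probabilistic Method, 4th ed., Wiley, Hoboken, 2016.

\bibitem{BoE}
J.A. Bondy and P. Erd\H{o}s, Ramsey numbers for cycles in graphs, \emph{J. Combin. Theory, Ser. B} {\bf 14} (1973) 46--54.

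\bibitem{BM}
J.A. Bondy and U.S.R. Murty, Graph Theory with Applications, Macmillan, London, 1976.

\bibitem{BE}
S.A. Burr and P. Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, \emph{J. Graph Theory} {\bf 7} (1983) 39--51.

\bibitem{CL}
F. Chung and Q. Lin, Fan-complete Ramsey numbers, arXiv:2208.05829.

\bibitem{Ch}
V. Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} {\bf 1} (1977) 93.

\bibitem{Fa}
S. Fajtlowicz, On the size of independent sets in graphs, \emph{Congr. Numer.} {\bf 21} (1978) 269--274.

\bibitem{FHW}
J. Fox, X. He and Y. Wigderson, Ramsey goodness of books revisited, \emph{Adv. Comb.} (2023), Paper No. 4.

\bibitem{FS}
J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} {\bf 38} (2011) 68--99.

\bibitem{Ha}
P.E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} {\bf 10} (2001) 345--347.

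\bibitem{KLS}
P. Keevash, E. Long and J. Skokan, Cycle-complete Ramsey numbers, \emph{Int. Math. Res. Not.} (2021), no. 1.

\bibitem{KS}
P. Keevash and B. Sudakov, Pancyclicity of Hamiltonian and highly connected graphs, \emph{J. Combin. Theory, Ser. B} {\bf 100} (2010) 456--467.

\bibitem{Kim}
J.H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} {\bf 7} (1995) 173--207.

\bibitem{King}
A.D. King, Hitting all maximum cliques with a stable set using lopsided independent transversals, \emph{J. Graph Theory} {\bf 67} (2011) 300--305.

\bibitem{LN}
B. Li and B. Ning, The Ramsey numbers of paths versus wheels: a complete solution, arXiv:1312.2081.

\bibitem{LT}
R.J. Lipton and R.E. Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} {\bf 9} (1980) 615--627.

\bibitem{NR}
V. Nikiforov and C.C. Rousseau, Ramsey goodness and beyond, \emph{Combinatorica} {\bf 29} (2009) 227--262.

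\bibitem{ZC}
Y. Zhang and Y. Chen, Ramsey goodness of fans, arXiv:2310.13204.

\end{thebibliography}
\end{document}
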